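\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={13.6cm,22.5cm}]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[Finite $p$-groups of conjugate type $\{1,p^3\}$]{A short classification of finite $p$-groups of conjugate type $\{1,p^3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-group, conjugate type, isoclinism, Camina group}
\subjclass[2020]{20D15}

\begin{abstract}
Naik and Yadav determined, up to isoclinism, the finite $p$-groups whose conjugacy class sizes are $1$ and $p^3$. We give a short elementary proof, the same for every prime. A count of commuting pairs replaces the classification of $p$-groups of breadth $3$.
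\end{abstract}

\maketitle

\section{Introduction}

The \emph{conjugate type} of a finite group is the set of sizes of its conjugacy classes. Ito \cite{Ito53} reduced the study of groups with two class sizes to that of $p$-groups of conjugate type $\{1,p^r\}$. Ishikawa showed that these have nilpotency class at most $3$ \cite{Ish02}, and listed them up to isoclinism for $r\le 2$ \cite{Ish99}. The case $r=3$ was settled by Naik and Yadav \cite{NY}. Later, Naik, Kitture and Yadav \cite{NKY} dealt with groups of class $3$ for all $r$, and Kundu, Naik and Singh \cite{KNS} obtained a Lie algebra analogue of \cite{NY} over finite fields of odd characteristic.

In this note we give a direct proof of the classification in \cite{NY}. Two kinds of groups appear in it. The first are the \emph{Camina groups}, in which the class of every $x\in G-G'$ is the whole coset $xG'$. The second are quotients of special $p$-groups of order $p^{10}$ with a minimal generating set $\{a,b,c,d\}$. In such a special group the center, the commutator subgroup and the Frattini subgroup coincide, and are elementary abelian of order $p^6$. For every prime $p$ an example is
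\begin{equation}\label{ito}
G_3=\gen{a,b,c,d \mid a^p=b^p=c^p=d^p=1,\ \text{all commutators are central}}.
\end{equation}
For odd $p$ this is Ito's group of exponent $p$ from \cite{Ito53}.

\begin{theorem}[Naik--Yadav]\label{thm1}
Let $p$ be an odd prime, and fix a non-square $t$ modulo $p$. Every finite $p$-group of conjugate type $\{1,p^3\}$ has nilpotency class $2$ and is isoclinic to one of the following:
\begin{enumerate}[\rm (i)]
\item a Camina $p$-group of class $2$ whose commutator subgroup has order $p^3$;
\item $G_3$;
\item $G_3/M$, where $M=\gen{[a,b][c,d]}$;
\item $G_3/N$, where $N=\gen{[a,b][c,d],\ [a,c][b,d]^t}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Naik--Yadav]\label{thm2}
Fix a special group $\mathcal G$ of order $2^{10}$ with a minimal generating set $\{a,b,c,d\}$. Every finite $2$-group of conjugate type $\{1,8\}$ has nilpotency class $2$ and is isoclinic to one of the following:
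\begin{enumerate}[\rm (i)]
\item a Camina $2$-group of class $2$ whose commutator subgroup has order $8$;
\item $\mathcal G$;
\item $\mathcal G/M$, where $M=\gen{[a,b][c,d]}$;
\item $\mathcal G/N$, where $N=\gen{[a,b][c,d],\ [a,c][b,d][c,d]}$.
\end{enumerate}
\end{theorem}

We also verify that all the groups listed have the stated conjugate type.

The crux is that either $|G'|=p^3$ or $[G:Z(G)]=p^4$. In \cite{NY} this is deduced from the classification of $p$-groups of breadth $3$, due to Parmeggiani and Stellmacher \cite{PS99} for odd $p$ and to Wilkens \cite{Wil07} for $p=2$. That proof also calls on theorems of Ishikawa \cite{Ish02}, Isaacs \cite{Isa70}, Vaughan-Lee \cite{VL74} and Macdonald \cite{Mac81}. We use none of these results. Their place is taken by Lemma \ref{count}, which says that in a $p$-group of conjugate type $\{1,p^r\}$ with $[G:Z(G)]\ge p^{2r}$, the commutator subgroup is central of order $p^r$. We know of no earlier statement of this lemma for general $r$. Double counting itself is a familiar tool here. Commuting pairs are counted in \cite[Section 3]{NKY} for groups already known to have class $3$, and Gow \cite{Gow} counts in a similar way in spaces of matrices of constant rank.

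What remains is a normal form for certain subspaces of $\Lambda^2\F_p^4$. For odd $p$ the result goes back to Brahana \cite{Bra40}, and in \cite{NY} it is reached by successive changes of generators and a discriminant calculation. We obtain it for all $p$ at once by the classical device of describing a pencil by a single linear operator.

Our notation is as follows. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The class and the centralizer of $x$ in $G$ are $x^G$ and $C_G(x)$. The center, second center and commutator subgroup of $G$ are $Z(G)$, $Z_2(G)$ and $G'$. All groups are finite.

\section{Preliminaries}

Following Hall \cite{Hall40}, groups $G$ and $H$ are \emph{isoclinic} if there are isomorphisms $\phi\colon G/Z(G)\to H/Z(H)$ and $\theta\colon G'\to H'$ such that $\theta([x,y])=[x_1,y_1]$ whenever $\phi(xZ(G))=x_1Z(H)$ and $\phi(yZ(G))=y_1Z(H)$. Beyond textbook facts, the following is the only result we quote.

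\begin{proposition}[Hall \cite{Hall40}]\label{hall}
Isoclinic groups have the same conjugate type. Every $p$-group is isoclinic to a $p$-group $H$ with $Z(H)\le H'$.
\end{proposition}

If $x\in Z_2(G)$, then $[x,gh]=[x,g][x,h]$ for all $g,h\in G$. This gives the next lemma.

\begin{lemma}\label{z2}
For $x\in Z_2(G)$, the map $g\mapsto[x,g]$ is a homomorphism from $G$ to $Z(G)$ with kernel $C_G(x)$. In particular, its image has order $|x^G|$, and $G'\le C_G(x)$.
\end{lemma}

Suppose that $V=G/Z(G)$ is an elementary abelian $p$-group. Then $G'$ is central and $[x,y]^p=[x^p,y]=1$, so $V$ and $G'$ are both vector spaces over $\F_p$. Commutation is bilinear and alternating, and so defines a linear surjection
\[
\Lambda^2V\longrightarrow G',\qquad xZ(G)\wedge yZ(G)\longmapsto[x,y].
\]
We denote its kernel by $K(G)$. The definition of isoclinism immediately yields the following.

\begin{lemma}\label{kernel}
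Let $G/Z(G)$ and $H/Z(H)$ be elementary abelian $p$-groups. If some isomorphism between them carries $K(G)$ onto $K(H)$, then $G$ and $H$ are isoclinic.
\end{lemma}

An element of $\Lambda^2V$ is \emph{decomposable} if it has the form $u\wedge v$. We call a subspace of $\Lambda^2V$ \emph{anisotropic} if it has no non-zero decomposable element. Recall that every element of $\Lambda^2V$ is decomposable when $\dim V\le3$, and that $a\wedge b+c\wedge d$ is indecomposable if and only if $a,b,c,d$ are linearly independent.

\section{Key Lemmas}

\begin{lemma}\label{count}
Let $G$ be a $p$-group of conjugate type $\{1,p^r\}$, $r\ge1$. If $[G:Z(G)]\ge p^{2r}$, then $G'$ is central and has order $p^r$.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$, choose $x\in Z_2(G)-Z$, and put $C=C_G(x)$. By Lemma \ref{z2}, $I=\{[x,g]\mid g\in G\}$ is a central subgroup of order $p^r$, and $I\le G'$. Define $U$ by $U/I=Z(G/I)$, and note that $x\in U$ and $Z\le U$. If $U=G$, then $G'=I$ and we are done. Suppose instead that $U$ lies in a maximal subgroup $H$ of $G$, and put $D=G-H$.

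We claim that $C\,C_G(y)\ne G$ for every $y\in D$. Otherwise $[x,g]$ runs through all of $I$ as $g$ runs through $C_G(y)$. For these $g$ we have $(xy)^g=xy[x,g]$, so the class of $xy$ contains $xyI$. No class has more than $p^r$ elements, so this class equals $xyI$. Then $xy\in U$, and hence $y\in U\le H$. This contradiction proves the claim.

Now let $e$ be the number of commuting pairs $(u,y)\in C\times D$. Each $y\in D$ is non-central, so $[G:C_G(y)]=p^r$, and the claim gives
\[
[C:C\cap C_G(y)]=[C\,C_G(y):C_G(y)]\le p^{r-1}.
\]
Therefore $e\ge p^{1-r}|C||D|$. On the other hand, if $u\in C-Z$, then $H\cap C_G(u)$ has index at most $p$ in $C_G(u)$, so
\[
|C_G(u)\cap D|\le(1-1/p)\,|C_G(u)|=p^{-r}|D|.
\]
Each $u\in Z$ commutes with all of $D$. Therefore
\[
p^{1-r}|C||D|\le e\le |Z||D|+p^{-r}\big(|C|-|Z|\big)|D|<|Z||D|+p^{-r}|C||D|.
\]
It follows that $|Z|>(p-1)p^{-r}|C|\ge p^{-2r}|G|$, contrary to the hypothesis.
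\end{proof}

For $r=3$, only two values of $[G:Z(G)]$ escape this lemma, and both are easy to handle.

\begin{lemma}\label{dichotomy}
Let $G$ be a $p$-group of conjugate type $\{1,p^3\}$. Then $G$ has class $2$, and either $|G'|=p^3$ or $G/Z(G)$ is elementary abelian of order $p^4$.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$ and $[G:Z]=p^n$. For non-central $x$ we have $[C_G(x):Z]=p^{n-3}$ and $x\in C_G(x)-Z$, so $n\ge4$. If $n\ge6$, then Lemma \ref{count} gives the result.

Suppose that $n=5$, and let $x\notin Z$. The subgroup $\gen{x}Z$ is central in $C_G(x)$ and has index at most $p$ there, so $C_G(x)$ is abelian. For $y\in C_G(x)-Z$ we get $C_G(x)\le C_G(y)$, and equality holds because the orders agree. Thus the distinct subgroups $C_G(x)/Z$, each of order $p^2$, cover $G/Z$ and intersect trivially in pairs. This forces $p^2-1$ to divide $p^5-1$, which is impossible because $p^5-1\equiv p-1\pmod{p^2-1}$.

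Finally let $n=4$. Then $[C_G(x):Z]=p$ for all $x\notin Z$, so $\overline G=G/Z$ has exponent $p$. It remains to show that $\overline G$ is abelian. If it is not, then Lemma \ref{z2} gives $Z<G'Z\le C_G(x)$ for every $x\in Z_2(G)-Z$, and hence $G'Z=C_G(x)$. So $\overline G{}'$ has order $p$ and contains $Z(\overline G)$, which means that $\overline G{}'=Z(\overline G)$. Commutation in $\overline G$ now defines a non-degenerate alternating form on the $3$-dimensional space $\overline G/Z(\overline G)$. No such form exists in odd dimension.
\end{proof}

For the last lemma, fix an irreducible polynomial $f=X^2-sX-t$ over $\F_p$. Given a basis $a,b,c,d$ of a vector space over $\F_p$, write
\[
\omega=a\wedge b+c\wedge d,\qquad \eta=a\wedge c+(tb+sc)\wedge d.
\]

\begin{lemma}\label{normal}
Let $V$ be a $4$-dimensional vector space over $\F_p$. The anisotropic subspaces of $\Lambda^2V$ of dimensions $1$ and $2$ are exactly the subspaces $\gen{\omega}$ and $\gen{\omega,\eta}$, respectively, that arise from bases of $V$.
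\end{lemma}

\begin{proof}
Given a basis, define an operator $S$ on $P=\gen{b,c}$ by $Sb=c$ and $Sc=tb+sc$. Then
\begin{equation}\label{pencil}
\gen{\omega,\eta}=\{a\wedge v+Sv\wedge d\mid v\in P\}.
\end{equation}
As $f(S)=0$, the operator $S$ has no eigenvalue in $\F_p$. So $a,v,Sv,d$ are independent whenever $v\ne0$. Hence $\gen{\omega}$ and $\gen{\omega,\eta}$ are anisotropic, of dimensions $1$ and $2$.

Conversely, let $K$ be anisotropic and choose any non-zero $d\in V$. The kernel $V\wedge d$ of the map $\Lambda^2V\to\Lambda^2(V/\gen d)$ consists of decomposable elements. So $K$ embeds in $\Lambda^2(V/\gen d)$, where every element is decomposable. If $\dim K=1$, then $K$ is therefore spanned by some $a\wedge b+c\wedge d$. This element is indecomposable, so $a,b,c,d$ is a basis, as required.

Let $\dim K=2$. A basis of $K$ gives two distinct planes in the $3$-dimensional space $V/\gen d$, and these meet in a line. Hence there are a basis $a,b,c,d$ of $V$ and vectors $u,w\in V$ with
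\[
K=\gen{a\wedge b+u\wedge d,\ \ a\wedge c+w\wedge d}.
\]
Since $a\wedge b+u\wedge d=a\wedge(b+\lambda d)+(u-\lambda a)\wedge d$, we can remove the $a$-component of $u$ by adding a multiple of $d$ to $b$. We treat $w$ and $c$ likewise. The $d$-components of $u$ and $w$ play no role, so we may assume that $u,w\in P=\gen{b,c}$. Defining $T$ on $P$ by $Tb=u$ and $Tc=w$, we get
\[
K=\{a\wedge v+Tv\wedge d\mid v\in P\}.
\]
If $Tv=\lambda v$ with $v\ne0$, then $K$ contains the non-zero decomposable element $(a-\lambda d)\wedge v$. So $T$ has no eigenvalue in $\F_p$, and $\F_p[T]$ is a field of order $p^2$. This field contains a root $S$ of $f$, and $T=\alpha+\beta S$ for some $\alpha,\beta\in\F_p$ with $\beta\ne0$. Now
\[
a\wedge v+Tv\wedge d=(a-\alpha d)\wedge v+Sv\wedge\beta d .
\]
As $S$ has no eigenvalue in $\F_p$, the vectors $b,Sb$ form a basis of $P$, and $S(Sb)=tb+s\,Sb$. By \eqref{pencil}, $K=\gen{\omega,\eta}$ for the basis $a-\alpha d,\ b,\ Sb,\ \beta d$ of $V$.
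\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We prove the two theorems together. For odd $p$, take $F=G_3$ and $s=0$, with $t$ the given non-square. For $p=2$, take $F=\mathcal G$ and $s=t=1$. In both cases $X^2-sX-t$ is irreducible over $\F_p$.

The images of $a,b,c,d$ form a basis of $W=F/Z(F)$. Since $|F'|=p^6=|\Lambda^2W|$, commutation identifies $\Lambda^2W$ with $F'$. Under this identification $M=\gen{\omega}$ and $N=\gen{\omega,\eta}$. Let $L$ be one of the subgroups $1$, $M$, $N$. By Lemma \ref{normal}, $L$ is anisotropic, so two elements of $F$ commute modulo $L$ if and only if their images in $W$ are linearly dependent. Consequently $F/L$ has conjugate type $\{1,p^3\}$, its central quotient is $W$, and $K(F/L)=L$. The groups in (i) have conjugate type $\{1,p^3\}$ by the definition of a Camina group.

Now let $G$ be any $p$-group of conjugate type $\{1,p^3\}$. By Lemma \ref{dichotomy} it has class $2$. Since $x^G\subseteq xG'$ for all $x\in G$, we have $|G'|\ge p^3$.

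Suppose that $|G'|=p^3$. By Proposition \ref{hall}, $G$ is isoclinic to a $p$-group $H$ of conjugate type $\{1,p^3\}$ with $Z(H)\le H'$. Then $H$ also has class $2$, and $|H'|=p^3$. Every $x\in H-H'$ is non-central, so its $p^3$ conjugates fill $xH'$. Thus $H$ is a group as in (i).

Suppose that $|G'|\ge p^4$. By Lemma \ref{dichotomy}, $V=G/Z(G)$ is elementary abelian of order $p^4$. Hence $C_G(x)=\gen{x}Z(G)$ for every non-central $x$, and this says that $K(G)$ is anisotropic. Moreover $|K(G)|=p^6/|G'|\le p^2$. By Lemma \ref{normal}, $V$ has a basis for which $K(G)$ is $0$, $\gen{\omega}$ or $\gen{\omega,\eta}$. The isomorphism $V\to W$ sending this basis to the images of $a,b,c,d$ carries $K(G)$ onto $K(F)$, $K(F/M)$ or $K(F/N)$, respectively. By Lemma \ref{kernel}, $G$ is isoclinic to $F$, $F/M$ or $F/N$. These are the groups in (ii), (iii) and (iv). \qed

\end{document}
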